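\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\hm}{\mathcal H}
\newcommand{\lm}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for the coarea formula in Sobolev classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For mappings from $\R^n$ to $\R^m$, $2\le m\le n$, we determine exactly which bounds on the rearrangement of the gradient and on the modulus of continuity imply the coarea formula. In $W^{1,m}$ the answer is the Jones--Makarov divergence condition. We also find the exact range of exponents when each coordinate function has its gradient in its own Lebesgue or Lorentz space. The same conditions govern the area formula for the graph.
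\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open. For a Lipschitz mapping $f:\Omega\to\R^m$ and a measurable set $E\subset\Omega$, Federer's coarea formula \cite{F} reads
\begin{equation}\label{coarea}
\int_E|J_mf(x)|\,dx=\int_{\R^m}\hm^{n-m}(E\cap f^{-1}(y))\,dy,
\end{equation}
and the graph mapping $\bar f(x)=(x,f(x))$ obeys the area formula
\begin{equation}\label{area}
\hm^n(\bar f(E))=\int_E|J_n\bar f(x)|\,dx .
\end{equation}
We say that $f\in W^{1,1}_\loc(\Omega;\R^m)$ has the \emph{coarea property} if both formulas hold for all measurable $E$, the graph of $f$ is countably $\hm^n$ rectifiable, and almost every level set is countably $\hm^{n-m}$ rectifiable. Every precisely represented scalar Sobolev function has this property, so we assume throughout that $2\le m\le n$.

Mal\'y, Swanson and Ziemer \cite{MSZ} established the coarea property for precisely represented mappings in $W^{1,p}$, $p>m$, and more generally when $|\nabla f|\in L^{m,1}$. It can fail for continuous mappings in $W^{1,m}$ \cite{C,MM}. For H\"older continuous mappings in $W^{1,m}$ they proved \eqref{coarea}, but obtained \eqref{area} only for the integralgeometric measure and left the case of $\hm^n$ open.

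Our first result settles that case and identifies all the moduli that can replace H\"older continuity. A \emph{modulus} is any nondecreasing $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$, and $f$ \emph{has modulus} $\omega$ if $|f(x)-f(x')|\le\omega(|x-x'|)$. We write $Q=(0,1)^n$.

\begin{theorem}\label{t:JM}
If
\begin{equation}\label{JM}
\int_0^{1/2}\Bigl|\frac{\log\omega(r)}{\log r}\Bigr|^m\,\frac{dr}r=\infty,
\end{equation}
then every $f\in W^{1,m}_\loc(\Omega;\R^m)$ with modulus $\omega$ has the coarea property. If the integral converges, then \eqref{coarea} and \eqref{area} fail for some $f\in W^{1,m}(Q;\R^m)$ with modulus $\omega$.
\end{theorem}

When $m=n$ this is a statement about Lusin's condition (N), which Mal\'y and Martio \cite{MM} proved for H\"older continuous mappings in $W^{1,n}$. For the moduli $\exp(-c\log^\alpha(1/r))$, Koskela, Mal\'y and Z\"urcher \cite{KMZ} gave counterexamples with $\alpha<1-1/n$ and left the range $1-1/n\le\alpha<1$ undecided. Theorem~\ref{t:JM} gives a positive answer in that whole range, and Section~\ref{s:further} closes the corresponding gap in their Orlicz scale. Condition \eqref{JM} was found by Jones and Makarov \cite{JM} for the boundary values of conformal mappings. For regular moduli satisfying it with $m=n$, Kauranen and Koskela \cite{KK} showed that a $W^{1,n}$ mapping of a ball sends the boundary sphere to an $\hm^n$ null set. See also \cite{KKZ} for related work on space-filling curves.

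Behind Theorem~\ref{t:JM} is a criterion that does not require continuity. For a nonincreasing function $g\ge0$ put
\[
\Lambda_g(r)=\int_r^1g(t^m)\,dt,\qquad 0<r\le1 .
\]
An asterisk denotes the nonincreasing rearrangement, $f_B$ is the mean of $f$ over $B$, and $\log(1/0)=\infty$.

\begin{theorem}\label{t:main}
Let $f\in W^{1,1}_\loc(\Omega;\R^m)$ be precisely represented, with $|\nabla f|\in L^m(\Omega)$, and let $g=|\nabla f|^*$. Suppose there is a sequence $\rho_j\to0$ such that
\begin{equation}\label{hyp}
\lim_{j\to\infty}\frac{\log\bigl(1/|f(x)-f_{B(x,\rho_j)}|\bigr)}{1+\Lambda_g(\rho_j)}=\infty
\end{equation}
for $\hm^{n-m}$ almost every $x\in\Omega$. Then $f$ has the coarea property.
\end{theorem}

If $|\nabla f|\in L^{m,1}$, then $\Lambda_g$ is bounded and \eqref{hyp} asks only that the means converge to $f(x)$. They do so $\hm^{n-m}$ almost everywhere \cite[Section 2]{MSZ}, so the Lorentz space theorem of \cite{MSZ} is the bounded case of Theorem~\ref{t:main}. The criterion is exact for each individual pair $g,\omega$.

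\begin{theorem}\label{t:iff}
Let $g:(0,1]\to(0,\infty)$ be nonincreasing, and let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$. Consider the mappings $f\in W^{1,1}(Q;\R^m)$ that have modulus $\omega$ and satisfy $|\nabla f|^*\le g$. The following are equivalent:
\begin{enumerate}
\item[(i)] all of them satisfy \eqref{coarea};
\item[(ii)] all of them have the coarea property;
\item[(iii)] $\displaystyle\int_0^1g^m\,ds<\infty$ and $\displaystyle\liminf_{r\to0}\frac{\Lambda_g(r)}{\log(1/\omega(r))}=0$.
\end{enumerate}
\end{theorem}

The assumption $\omega(r)/r\to\infty$ excludes only moduli that force $f$ to be Lipschitz.

The hypothesis $p>m$ can also be relaxed with no continuity assumption at all. In \cite[Theorem 6.1]{MSZ}, $k$ of the coordinate functions lie in $W^{1,p}$, $p>k$, and the others are Lipschitz. The full range of exponents is as follows.

\begin{theorem}\label{t:mixed}
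Let $1\le p_1\le\dots\le p_m\le\infty$. The coarea property holds for all precisely represented $f$ with $f_i\in W^{1,p_i}_\loc$, $i=1,\dots,m$, if and only if
\[
\sum_i\frac1{p_i}<1,\qquad\text{or}\qquad\sum_i\frac1{p_i}=1\ \text{ and }\ p_1<p_2 .
\]
\end{theorem}

For instance, when $m=2$ the coarea formula holds in $W^{1,p}\times W^{1,p'}$ for every pair of conjugate exponents except $p=p'=2$. Theorem~\ref{t:mixed} is the case $q_i=p_i$ of the next result, and the Lorentz space theorem of \cite{MSZ} is the case $p_i=m$, $q_i=1$. We consider $L^{p,q}$ for $1<p<\infty$, $1\le q\le\infty$, and for $p=q\in\{1,\infty\}$.

\begin{theorem}\label{t:lorentz}
Let $p_1=\dots=p_d<p_{d+1}\le\dots\le p_m$, where $1\le d\le m$, and let $q=\max(q_1,\dots,q_d)$. Suppose that
\begin{equation}\label{range}
\sum_i\frac1{p_i}<1,\qquad\text{or}\qquad\sum_i\frac1{p_i}=1\ \text{ and }\ \frac dq+\sum_{i>d}\frac1{q_i}\ge d .
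\end{equation}
Then every precisely represented $f\in W^{1,1}_\loc(\Omega;\R^m)$ with $|\nabla f_i|\in L^{p_i,q_i}_\loc(\Omega)$ for all $i$ has the coarea property. If \eqref{range} does not hold, then \eqref{coarea} and \eqref{area} fail for some continuous $f\in W^{1,1}(Q;\R^m)$ with $|\nabla f_i|\in L^{p_i,q_i}(Q)$ for all $i$.
\end{theorem}

As in \cite{MSZ}, the positive results are reduced to condition (N) for $\bar f$. In place of capacities we use a Frostman measure on the graph over a null set. We show that at a typical point of this measure the means of $f$ cannot approach their limit as fast as the hypotheses require.

\section{Preliminaries}

A mapping is \emph{precisely represented} if each coordinate satisfies $f_i(x)=\lim_{r\to0}(f_i)_{B(x,r)}$ wherever this limit exists and is finite. Its other values are arbitrary. We say that $\bar f$ satisfies \emph{condition} (N) if $\hm^n(\bar f(N))=0$ whenever $\lm^n(N)=0$. The following two facts are Theorem 3.3 and Corollary 4.2 of \cite{MSZ}.

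\begin{prop}\label{p:MSZ}
{\rm(a)} If $f\in W^{1,1}_\loc(\Omega;\R^m)$ and $\bar f$ satisfies condition {\rm(N)}, then $f$ has the coarea property.

{\rm(b)} If $E\subset\R^n$ and $\hm^{n-m}(E)=0$, then $\hm^n(E\times\R^m)=0$.
\end{prop}

In particular, \eqref{area} fails for some set whenever \eqref{coarea} does.

We write $u^*(s)=\inf\{t\ge0:\lm^n(\{|u|>t\})\le s\}$ and $u^{**}(s)=s^{-1}\int_0^su^*$. The uncentered maximal function $Mu$, taken over open balls, satisfies $(Mu)^*\le C_nu^{**}$. On a set of finite measure, $u\in L^{p,q}$ means that the sequence $2^{-k/p}u^*(2^{-k})$, $k\ge0$, belongs to $\ell^q$. Any other base may be used in place of $2$, and for $1<p<\infty$ Hardy's inequality allows us to replace $u^*$ by $u^{**}$. For these facts see \cite[Chapters 3 and 4]{BS}.

A \emph{Frostman measure} is a compactly supported Borel probability measure $\mu$ on $\R^{n+m}$ with $\mu(B(z,r))\le Cr^n$ for all $z$ and $r$. Every Borel set of positive $\hm^n$ measure contains the support of one \cite[Theorem 8.8]{M}. If $I_1,\dots,I_m$ are intervals of length at least $r$, subdividing them gives
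\begin{equation}\label{box}
\mu\bigl(B(x,r)\times I_1\times\dots\times I_m\bigr)\le Cr^{n-m}|I_1|\cdots|I_m| .
\end{equation}
Constants $C$ may depend on the fixed data, including $f$ and $\mu$.

\section{Estimates for Frostman measures}\label{s:est}

Condition (N) is local. We therefore fix $f\in W^{1,1}_\loc(\Omega;\R^m)$, precisely represented, and a ball $B_0$ of radius $R_0\le1$ with $5B_0\Subset\Omega$. Put $g_i=|\nabla f_i|\chi_{5B_0}$. Suppose that we are given \emph{levels} $\lambda_{i,k}$, $1\le i\le m$, $k\ge0$, with
\begin{equation}\label{levels}
1\le\lambda_{i,k}\le\lambda_{i,k+1}\le2\lambda_{i,k},\qquad\lambda_{i,k}\ge(Mg_i)^*(2^{-k}).
\end{equation}
As in the method of Lipschitz truncation \cite{AF}, we use the open sets
\[
O_k=\bigcup_i\{Mg_i>\lambda_{i,k}\}.
\]
They decrease, and $\lm^n(O_k)\le m2^{-k}$. Hence $r_k(x)=\operatorname{dist}(x,\R^n\setminus O_k)$ decreases uniformly to $0$. We consider only $k$ so large that $r_k\le R_0$. Let $Z=B_0\cap\bigcap_kO_k$, and for $x\in Z$ set
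\[
f_{i,k}(x)=(f_i)_{B(x,r_k(x))},\qquad s_{i,k}(x)=\lambda_{i,k}r_k(x)>0 .
\]
Finally, put $e_k=2^{-k}\lambda_{1,k}\cdots\lambda_{m,k}$.

\begin{lemma}\label{l:osc}
If $\hm^n(\bar f(Z))=0$, then $\bar f$ satisfies condition {\rm(N)} in $B_0$. Moreover, there is $C_0=C_0(n)\ge1$ such that
\begin{equation}\label{step}
|(f_i)_{B(x,r)}-f_{i,k}(x)|\le C_0s_{i,k}(x)\quad\text{for }x\in Z,\ r_{k+1}(x)\le r\le r_k(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in B_0$, $0<r\le4R_0$ and $r\ge r_k(x)$. Every ball centered at $x$ with radius greater than $r$ meets the complement of $O_k$, so the mean of $g_i$ over $B(x,r)$ is at most $\lambda_{i,k}$. The Poincar\'e inequality gives
\begin{equation}\label{poinc}
|(f_i)_{B(x',r')}-(f_i)_{B(x,r)}|\le C\lambda_{i,k}r
\end{equation}
if $B(x',r')\subset B(x,r)$ and $r'\ge r/4$. By summing a geometric series, \eqref{poinc} also holds if $x'=x$, $0<r'\le r$ and $r'\ge r_k(x)$. The latter case, with $k+1$ in place of $k$, yields \eqref{step}.

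On $B_0\setminus O_k$ we have $r_k=0$. There the second case of \eqref{poinc} shows that the means converge, and that $|f_i(x)-(f_i)_{B(x,r)}|\le C\lambda_{i,k}r$. The first case, with $r=2r'=2|x-x'|$, then shows that $f$ is Lipschitz on $B_0\setminus O_k$. These sets cover $B_0\setminus Z$, which proves the first assertion.
\end{proof}

For $t_1,\dots,t_m\in[1,\infty]$ define the Borel set
\[
T_k(t_1,\dots,t_m)=\{(x,y)\in Z\times\R^m:|y_i-f_{i,k}(x)|\le t_is_{i,k}(x)\text{ for all }i\}.
\]
Fix $\kappa\ge1$. For $1\le j\le m$ let $S_{j,k}=T_k(\infty,\dots,\infty,\kappa,\dots,\kappa)$, with $j$ infinite entries. Thus $S_{m,k}=Z\times\R^m$.

\begin{lemma}\label{l:tube}
Let $\mu$ be a Frostman measure. Then
\begin{gather}
\mu(T_k(t_1,\dots,t_m))\le Ct_1\cdots t_m\,e_k,\label{tube}\\
\int_{S_{j,k}}s_{1,k}\cdots s_{j,k}\,d\mu\le Ce_k .\label{slab}
\end{gather}
Estimate \eqref{tube} holds with the same constant for all translates of $\mu$.
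\end{lemma}

\begin{proof}
The Vitali covering lemma gives points $x_l\in Z$, $l\ge1$, with $R_l=r_k(x_l)$, such that the balls $B(x_l,R_l/10)$ are disjoint and the balls $B(x_l,R_l/2)$ cover $Z$. The former lie in $O_k$, so $\sum_lR_l^n\le C2^{-k}$.

For $x\in Z\cap B(x_l,R_l/2)$ we have $R_l/2\le r_k(x)\le3R_l/2$. Comparing both means with the mean over $B(x_l,2R_l)$ by \eqref{poinc}, we get
\[
|f_{i,k}(x)-f_{i,k}(x_l)|\le C\lambda_{i,k}R_l .
\]
So the part of $T_k(t_1,\dots,t_m)$ over $B(x_l,R_l/2)$ lies in a set $B(x_l,R_l)\times I_1\times\dots\times I_m$ with $|I_i|=Ct_i\lambda_{i,k}R_l\ge R_l$. By \eqref{box} its measure is at most $CR_l^n\prod_it_i\lambda_{i,k}$. Summing over $l$ proves \eqref{tube}.

For \eqref{slab}, take $I_1,\dots,I_j$ to be a fixed interval $[-R,R]$, $R\ge1$, that accommodates the support of $\mu$. The part of $S_{j,k}$ over $B(x_l,R_l/2)$ then has measure at most $CR_l^{n-j}\prod_{i>j}\lambda_{i,k}$. The integrand there is at most $CR_l^j\prod_{i\le j}\lambda_{i,k}$, and we sum as before.
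\end{proof}

If $\sum e_k<\infty$, it follows that $\mu$ almost every $z=(x,y)$ satisfies
\begin{equation}\label{summable}
\sum_{k:\ z\in S_{j,k}}s_{1,k}(x)\cdots s_{j,k}(x)<\infty,\qquad j=1,\dots,m .
\end{equation}

Suppose now that $\lambda_{1,k}=\dots=\lambda_{d,k}$ for all $k$. For $z=(x,y)\in Z\times\R^m$ write
\[
s_k=s_{1,k}(x),\qquad\delta_k=\max_{i\le d}|y_i-f_{i,k}(x)|,\qquad X_k=\min(1,s_k/\delta_k)\,\chi_{S_{d,k}}(z).
\]
Thus $X_k$ compares the largest possible step of the means with the distance that they still have to travel.

\begin{lemma}\label{l:X}
If $d\ge2$ and $\mu$ is a Frostman measure supported in $Z\times\R^m$, then
\[
\mu(\{X_k\ge\tau\})\le C\tau^{-d}e_k\quad(0<\tau\le1),\qquad\int X_k\,d\mu\le Ce_k^{1/d}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{tube} with $t_1=\dots=t_d=1/\tau$ and the remaining entries equal to $\kappa$. Then integrate $\min(1,C\tau^{-d}e_k)$ over $0<\tau<1$.
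\end{proof}

\section{The borderline class $W^{1,m}$}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use the maximum norm on $\R^m$, which does not affect \eqref{hyp}. In Section~\ref{s:est} take $d=m$ and
\[
\lambda_{i,k}=\lambda_k=1+C_n2^k\int_0^{2^{-k}}g\,ds .
\]
Then \eqref{levels} holds, and $e_k=2^{-k}\lambda_k^m$ is summable because $g\in L^m$. We first check that
\begin{equation}\label{budget}
\sum_{k:\ \lambda_k\le1/r}e_k^{1/m}\le C(1+\Lambda_g(r)),\qquad0<r<1 .
\end{equation}
The terms with $2^{-k}<r^m$ are at most $2^{-k/m}/r$, so their sum is at most $C$. By Fubini's theorem the other terms contribute at most
\[
C+C\int_0^1g(s)\max(s,r^m)^{\frac1m-1}\,ds
=C+Cr^{1-m}\int_0^{r^m}g\,ds+Cm\Lambda_g(r).
\]
The middle term is bounded by H\"older's inequality, and \eqref{budget} follows.

Let $\Gamma$ be the Borel set of all $(x,y)\in Z\times\R^m$ for which \eqref{hyp} holds with $y$ in place of $f(x)$. By Proposition~\ref{p:MSZ} and Lemma~\ref{l:osc} it is enough to prove that $\hm^n(\Gamma)=0$. Suppose instead that $\Gamma$ supports a Frostman measure $\mu$, and put
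\[
W_r=\sum_{k:\ \lambda_k\le1/r}X_k .
\]
Lemma~\ref{l:X} and \eqref{budget} give $\int W_r\,d\mu\le C(1+\Lambda_g(r))$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{j\to\infty}\frac{W_{\rho_j}}{1+\Lambda_g(\rho_j)}<\infty
\end{equation}
$\mu$ almost everywhere. Also $X_k\to0$ almost everywhere, by Lemma~\ref{l:X} and the Borel--Cantelli lemma, and $s_k\to0$ almost everywhere, by \eqref{summable} with $j=m$.

Fix $(x,y)\in\Gamma$ with these three properties. Choose $k_1$ so that $s_k\le1$ and $C_0X_k\le1/2$ for $k\ge k_1$. For such $k$ we have $\delta_k>0$ and $s_k=X_k\delta_k$, and \eqref{step} gives
\[
|y-f_{B(x,r)}|\ge(1-C_0X_k)\delta_k\ge\exp(-2C_0X_k)\,\delta_k,\qquad r_{k+1}\le r\le r_k .
\]
In particular this bounds $\delta_{k+1}$ from below. Given $0<r<r_{k_1}$, choose $k\ge k_1$ with $r_{k+1}\le r\le r_k$. For $l\le k$ we have $\lambda_l\le\lambda_k=s_k/r_k\le1/r$. Iteration therefore yields
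\[
\log\frac1{|y-f_{B(x,r)}|}\le\log\frac1{\delta_{k_1}}+2C_0\sum_{l=k_1}^kX_l\le\log\frac1{\delta_{k_1}}+2C_0W_r .
\]
Together with \eqref{fatou}, this contradicts $(x,y)\in\Gamma$.
\end{proof}

If $f$ has modulus $\omega$, then $|f(x)-f_{B(x,r)}|\le\omega(r)$. Hence (iii) implies (ii) in Theorem~\ref{t:iff}. That (ii) implies (i) is trivial.

\section{Coordinate functions in different spaces}

Here we prove the positive part of Theorem~\ref{t:lorentz}. Write $\theta_i=1/p_i$. If $\sum\theta_i<1$, increase all the $\theta_i$ by the same amount until their sum is $1$, and replace every $q_i$ by $1$. This enlarges the local spaces and preserves \eqref{range}. So we assume that $\sum\theta_i=1$.

If $p_1=1$, then $f_2,\dots,f_m$ are locally Lipschitz, and $\bar f$ is the composition of $\bar f_1$ with a locally Lipschitz mapping. The graph mapping of a precisely represented scalar $W^{1,1}_\loc$ function satisfies (N) by \cite[Theorem 1.2]{MSZ}, so this case is settled. From now on $p_1>1$.

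Put $\bar\theta_j=(\theta_1+\dots+\theta_j)/j$. This is nonincreasing in $j$, and $\bar\theta_j>\theta_j$ for $j>d$. Fix $\eps>0$ such that
\[
\bar\theta_j-\theta_j\ge4\eps\ \text{ for }j>d,\qquad\eps\le\theta_i\le1-\eps\ \text{ whenever }\theta_i\ne0 ,
\]
and take $\kappa=C_0/(1-2^{-\eps})$ in the definition of $S_{j,k}$.

The sequence $c_{i,k}=2^{-k\theta_i}(Mg_i)^*(2^{-k})$, $k\ge0$, lies in $\ell^{q_i}$. For $i\le d$ replace it by $\max(c_{1,k},\dots,c_{d,k})$, which lies in $\ell^q$. If $\theta_i\ne0$, we pass to a slowly varying majorant, as in the frequency envelopes of \cite{T}, and set
\[
\lambda_{i,k}=2^{k\theta_i}\Bigl(2^{-\eps k}+\sum_{l\ge0}2^{-\eps|k-l|}c_{i,l}\Bigr).
\]
If $\theta_i=0$, set $\lambda_{i,k}=1+\|g_i\|_\infty$. Then \eqref{levels} holds, the first $d$ levels coincide, and
\begin{equation}\label{ratio}
2^{\theta_i-\eps}\le\frac{\lambda_{i,k+1}}{\lambda_{i,k}}\le2^{\theta_i+\eps}.
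\end{equation}
Now $e_k$ is the product of the $m$ sequences $2^{-k\theta_i}\lambda_{i,k}$. These lie in $\ell^q$ for $i\le d$ and in $\ell^{q_i}$ for $i>d$. By H\"older's inequality and \eqref{range},
\begin{equation}\label{ed}
\sum_ke_k^{1/d}<\infty .
\end{equation}

Let $\Gamma$ be the set of $(x,y)\in Z\times\R^m$ such that $y_i=\lim_{r\to0}(f_i)_{B(x,r)}$ for every $i$ for which this limit exists and is finite. It is a Borel set containing $\bar f(Z)$. The next lemma lets us disregard the coordinates with $i>d$.

\begin{lemma}\label{l:good}
Let $z=(x,y)\in\Gamma$ satisfy \eqref{summable}. For every $k$ there is $k'\ge k$ such that
\begin{equation}\label{good}
z\in S_{d,k'}\qquad\text{and}\qquad s_l\le2^{-\eps(k'-l)}s_{k'}\quad\text{for }k\le l\le k' .
\end{equation}
\end{lemma}

\begin{proof}
If $d=m$, take $k'=k$. Let $d<m$. We show by downward induction on $j=m,\dots,d$ that
\begin{equation}\label{decay}
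\sup_k2^{k(\bar\theta_j-\eps)}r_k<\infty .
\end{equation}
By \eqref{ratio}, $(2^{k(\bar\theta_j-\eps)}r_k)^j\le s_{1,k}\cdots s_{j,k}$. So \eqref{summable} shows that the supremum over those $k$ with $z\in S_{j,k}$ is finite. This proves \eqref{decay} for $j=m$.

Let $d\le j<m$ and assume \eqref{decay} for $j+1$. Put $\beta=\bar\theta_{j+1}-2\eps$. Then $2^{l\beta}r_l\to0$ and
\[
\theta_{j+1}+2\eps\le\beta\le\bar\theta_j-2\eps .
\]
Given $k$, let $k'$ maximize $2^{l\beta}r_l$ over $l\ge k$. For $i>j$ and $l\ge k'$, \eqref{ratio} gives $s_{i,l}\le2^{-\eps(l-k')}s_{i,k'}$. By \eqref{step} the means of $f_i$ converge at $x$, necessarily to $y_i$, and $|y_i-f_{i,k'}(x)|\le\kappa s_{i,k'}$. Thus $z\in S_{j,k'}$. Since $\bar\theta_j-\eps\ge\beta$, we also have
\[
2^{k(\bar\theta_j-\eps)}r_k\le2^{k'(\bar\theta_j-\eps)}r_{k'} ,
\]
and \eqref{decay} follows for $j$.

Take the index $k'$ from the last step $j=d$, where $\beta\le\theta_1-2\eps$. For $k\le l\le k'$ we have $r_l\le2^{\beta(k'-l)}r_{k'}$ and $\lambda_{1,l}\le2^{-(\theta_1-\eps)(k'-l)}\lambda_{1,k'}$. Multiplying these gives \eqref{good}.
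\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{t:lorentz}]
It suffices to show that $\hm^n(\Gamma)=0$. Suppose that $\Gamma$ supports a Frostman measure $\mu$. By \eqref{slab} and H\"older's inequality, $\int_{S_{d,k}}s_k\,d\mu\le Ce_k^{1/d}$, which is summable by \eqref{ed}. Estimate each $s_l$ by $2^{-\eps(l'-l)}s_{l'}$ and collect the terms with the same $l'$. For $\mu$ almost every $z$ we obtain
\[
\sum_{l\ge k}s_l\le C\sum_{l\ge k,\ z\in S_{d,l}}s_l<\infty .
\]
By \eqref{step} the means of $f_1,\dots,f_d$ converge at $x$. Therefore $\delta_k\to0$ and
\begin{equation}\label{tail}
\delta_k\le C\sum_{l\ge k,\ z\in S_{d,l}}s_l .
\end{equation}

\emph{Case $d\ge2$.} By Lemma~\ref{l:X} and \eqref{ed}, $\sum X_l<\infty$ almost everywhere. Fix a point $z$ at which all of the above holds. By Lemma~\ref{l:good} there are infinitely many $l$ with $z\in S_{d,l}$. For all large such $l$ we have $X_l<1$, so $\delta_l>0$ and $s_l=X_l\delta_l$. Hence $\Delta_k=\sup_{l\ge k}\delta_l$ is positive and finite, and for large $k$ estimate \eqref{tail} gives
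\[
\Delta_k\le C\Delta_k\sum_{l\ge k}X_l .
\]
This is impossible, since the sum tends to $0$.

\emph{Case $d=1$.} Fix $k_1$ and let $U=\bigcup_{k\ge k_1}T_k(2\kappa,\dots,2\kappa)$. For a typical $z$, let $I_k$ be the closed interval with center $f_{1,k}(x)$ and radius $C_0s_k$. By \eqref{step} and \eqref{good}, each point of $I_k$ is within $2\kappa s_{k'}$ of $f_{1,k'}(x)$. Since $z\in S_{1,k'}$,
\[
\{x\}\times I_k\times\{(y_2,\dots,y_m)\}\subset U,\qquad k\ge k_1 .
\]
Each $I_k$ contains the center of $I_{k+1}$. So $\bigcup_{k\ge k_1}I_k$ is a nondegenerate interval, and its closure contains $y_1$. Let $\mathbf v$ be the unit vector in the $y_1$ direction. For all small $\tau>0$, at least one of the points $z\pm\tau\mathbf v$ lies in $U$. Fatou's lemma and \eqref{tube}, applied to translates of $\mu$, give
\[
1\le\liminf_{\tau\to0}\bigl(\mu(U+\tau\mathbf v)+\mu(U-\tau\mathbf v)\bigr)\le C\sum_{k\ge k_1}e_k .
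\]
This is false for large $k_1$.
\end{proof}

\section{Necessity of the conditions}

The constructions in this section are of the Cantor type used in \cite{C,MM,KKM,KMZ}, with parameters fitted to the given data. Call $f:[0,1]^m\to\R^m$ \emph{filling} if it is continuous, belongs to $W^{1,1}$, vanishes on the boundary, and satisfies $f(K)\supset[0,1)^m$ for some compact set $K$ with $\lm^m(K)=0$.

Given such an $f$ and $c>0$, define $F(x,x')=cf(x)$ on $Q=(0,1)^m\times(0,1)^{n-m}$. The set $E=Q\cap(K\times\R^{n-m})$ is null, but $\hm^{n-m}(E\cap F^{-1}(y))\ge1$ for all $y\in(0,c)^m$. So $F$ violates \eqref{coarea}. The modulus and the rearranged gradients of $F$ are those of $f$ multiplied by $c$. It therefore suffices to construct filling mappings that satisfy the required bounds up to a constant factor.

The next two propositions show that (i) implies (iii) in Theorem~\ref{t:iff}, and so complete its proof.

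\begin{prop}\label{p:ex1}
Let $g\in L^m(0,1)$ be positive and nonincreasing. Suppose that $\Lambda_g(r)\ge c\log(1/\omega(r))$ for some $c>0$ and all small $r$. Then there is a filling mapping with modulus $C\omega$ and $|\nabla f|^*\le Cg$.
\end{prop}

\begin{proof}
Put $h(t)=g(t^m)$. Since $g\in L^m$ is monotone, $th(t)$ is bounded and tends to $0$ with $t$. Let $\eps=\frac c2\log2$. As $\Lambda_g(0+)=\infty$, we can define $1=\tau_0>\tau_1>\dots\to0$ by $\Lambda_g(\tau_k)=\eps k$. Set $\ell_k=2^{-k}\tau_k$.

The only cube of generation $0$ is $[0,1]^m$. Divide each cube of generation $k-1$ into $2^m$ equal cubes $P$, and label them by the vectors $v_P\in\{0,1\}^m$. The closed cubes of side $\ell_k$ concentric with the cubes $P$ form generation $k$. Their union $K_k$ has measure $\tau_k^m$, so $K=\bigcap K_k$ is null.

Let $x_P$ be the center of $P$. For $x\in P\setminus K_k$ put $t(x)=2^{k+1}|x-x_P|_\infty\in(\tau_k,\tau_{k-1}]$ and
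\[
u_k(x)=\frac{2^{-k}v_P}{\eps}\int_{t(x)}^{\tau_{k-1}}h(t)\,dt .
\]
Set $u_k=2^{-k}v_P$ on $P\cap K_k$ and $u_k=0$ outside $K_{k-1}$. Then $u_k$ is Lipschitz and $|u_k|\le C2^{-k}$. Its gradient is bounded by $Ch(t(x))$ on $K_{k-1}\setminus K_k$ and vanishes almost everywhere else.

Let $f=\sum_{k\ge1}u_k$. The set $\{x:t(x)\le\tau\}$ has measure $\tau^m$ for $0<\tau\le1$. Hence the series converges in $W^{1,m}$ and $|\nabla f|^*\le Cg$. Binary expansions show that $f(K)=[0,1]^m$.

The Lipschitz constant of $u_1+\dots+u_k$ is at most $Ch(\tau_k)\le C/\tau_k$. So $|f(x)-f(x')|\le C2^{-k}$ whenever $|x-x'|\le\ell_k$. On the other hand, for large $k$,
\[
c\log\frac1{\omega(\ell_k)}\le\Lambda_g(\ell_k)=\eps k+\int_{2^{-k}\tau_k}^{\tau_k}h\,dt=\eps k+o(k)\le ck\log2 ,
\]
that is, $\omega(\ell_k)\ge2^{-k}$. Considering $\ell_{k+1}<|x-x'|\le\ell_k$, and using the boundedness of $f$ for the remaining distances, we see that $f$ has modulus $C\omega$.
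\end{proof}

\begin{prop}\label{p:ex2}
Let $g$ be positive and nonincreasing with $\int_0^1g^m=\infty$, and suppose that $\omega(r)/r\to\infty$ as $r\to0$. Then there is a filling mapping with modulus $C\omega$ and $|\nabla f|^*\le Cg$.
\end{prop}

\begin{proof}
For an integer $N\ge1$ let $\phi:\R\to[0,1]$ be $4$-Lipschitz and equal to $i/N$ on $[\frac14+\frac{2i}{4N},\frac14+\frac{2i+1}{4N}]$ for $0\le i<N$. Let $\Phi_N$ be the product of $(\phi(x_1),\dots,\phi(x_m))$ with a fixed smooth cutoff that is supported in $(0,1)^m$ and equals $1$ on $[\frac14,\frac34]^m$. The mappings $\Phi_N$ are uniformly bounded and uniformly Lipschitz. Each value in $N^{-1}\mathbb Z^m\cap[0,1)^m$ is taken by $\Phi_N$ on a closed cube of side $1/(4N)$, which we call a \emph{plateau}.

The numbers $h_j=\min(g(2^{1-j}),2^{j/m})$, $j\ge1$, increase to infinity and satisfy
\[
\sum_j2^{-j}h_j^m=\infty,\qquad\sum_j2^{-j}h_j<\infty .
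\]
Put $L_0=1$. Choose successive finite blocks of integers $J_1<J_2<\cdots$, and write $L_k=\max_{J_k}h_j$, so that
\[
\sum_{j\in J_k}2^{-j}h_j^m\ge2,\qquad\min_{J_k}h_j\ge4L_{k-1}.
\]
Since $\omega(r)/r\to\infty$, we can then choose integer powers of two $1>b_1>b_2>\cdots$ so small that
\begin{equation}\label{small}
b_k^m\,\#J_k\le1,\qquad\min(L_kr,b_k)\le2^{-k}\omega(r)\quad\text{for all }r>0 .
\end{equation}

Let $u_0=\Phi_{1/b_1}$. Suppose that $u_0+\dots+u_{k-1}$ takes each of the $b_k^{-m}$ values in $b_k\mathbb Z^m\cap[0,1)^m$ on a plateau of side at least $b_k/(4L_{k-1})$, on which every summand is constant. Since
\[
\sum_{j\in J_k}\lfloor2^{-j}h_j^mb_k^{-m}\rfloor\ge2b_k^{-m}-\#J_k\ge b_k^{-m},
\]
we can assign to each of these plateaus an index $j\in J_k$, using each $j$ at most $2^{-j}h_j^mb_k^{-m}$ times. In a plateau of index $j$ choose a cube $x_0+[0,b_k/h_j]^m$, and on it set
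\[
u_k(x)=b_k\Phi_{b_k/b_{k+1}}\bigl(h_j(x-x_0)/b_k\bigr).
\]
Put $u_k=0$ off these cubes. The new plateaus have side $b_{k+1}/(4h_j)\ge b_{k+1}/(4L_k)$, so the induction continues.

The cubes of index $j$ have total measure at most $2^{-j}$, and on them the corresponding $u_k$ has $|\nabla u_k|\le Ch_j$. Hence $f=\sum_{k\ge0}u_k$ converges uniformly and in $W^{1,1}$. The unions of the cubes chosen at stage $k$ decrease to a compact null set $K$. Following the plateaus that correspond to the truncated binary expansions of a point of $[0,1)^m$ shows that $f(K)\supset[0,1)^m$.

At almost every point at most one $\nabla u_k$ is nonzero. So for each $i\ge1$ we have $|\nabla f|\le Ch_i$ outside a set of measure at most $\sum_{j>i}2^{-j}=2^{-i}$. For $2^{-i}\le s\le2^{1-i}$ this gives $|\nabla f|^*(s)\le Ch_i\le Cg(s)$. Finally, $u_0$ has modulus $C\omega$, and by \eqref{small} each $u_k$, $k\ge1$, has modulus $C2^{-k}\omega$.
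\end{proof}

For Theorem~\ref{t:lorentz} we need a construction in which the coordinates converge at different speeds. As before, $\theta_i=1/p_i$.

\begin{lemma}\label{l:tree}
Let $A\ge8^m$. For each $i$ let $(D_{i,k})_{k\ge0}$ be a positive nonincreasing sequence tending to $0$. Put
\[
\ell_k=\bigl(A^{-k}D_{1,k}\cdots D_{m,k}\bigr)^{1/m},\qquad c_{i,k}=A^{-k\theta_i}\,\frac{D_{i,k-1}-D_{i,k}}{\ell_k}.
\]
If $(c_{i,k})_{k\ge1}\in\ell^{q_i}$ for all $i$, then there is a filling mapping with $|\nabla f_i|\in L^{p_i,q_i}$ for all $i$.
\end{lemma}

\begin{proof}
We may normalize so that $D_{i,0}=1$. For $a\in[0,1)$ let $\gamma_a(2^{-j})=2^{-j}\lfloor2^ja\rfloor$, $j\ge0$, and interpolate linearly between these points. Then $\gamma_a$ is $1$-Lipschitz on $(0,1]$, with $\gamma_a(1)=0$ and $\gamma_a(0+)=a$. Its restriction to $[2^{-j},1]$ depends only on $\lfloor2^ja\rfloor$.

Partition $[0,1)^m$ into half-open dyadic boxes of generation $k$, whose $i$th side is the power of two in $(D_{i,k}/2,D_{i,k}]$. Their number $N_k$ satisfies $A^{-k}\le N_k\ell_k^m\le2^mA^{-k}$. Hence
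\[
N_k/N_{k-1}\le\bigl(\ell_{k-1}/(4\ell_k)\bigr)^m,
\]
and also $\ell_{k-1}\ge8\ell_k$. Starting from $[0,1]^m$, we can therefore attach to each box $P$ of generation $k$ a closed cube $Q_P$ of side $\ell_k$, so that the doubled cubes $2Q_P$ do not overlap and each lies in the cube attached to the parent of $P$. The union $K_k$ of these $Q_P$ has measure at most $2^mA^{-k}$.

Let $0\le\zeta_P\le1$ equal $1$ on $Q_P$, vanish outside $2Q_P$, and be $C/\ell_k$-Lipschitz. Choose $y^P\in P$ and define
\[
f_i=\sum_{k\ge1}\ \sum_{P\text{ of generation }k}\bigl(\gamma_{y_i^P}(D_{i,k})-\gamma_{y_i^P}(D_{i,k-1})\bigr)\zeta_P .
\]
The coefficients do not depend on the choice of $y^P$, and their absolute values are at most $D_{i,k-1}-D_{i,k}$. So the series converges uniformly. Given $y\in[0,1)^m$, it telescopes to $y_i$ at the point $\bigcap_{P\ni y}Q_P$ of the null set $\bigcap K_k$.

The gradient of the $k$th term is at most $CA^{k\theta_i}c_{i,k}$ on $K_{k-1}\setminus K_k$ and vanishes almost everywhere else. Thus the series converges in $W^{1,1}$, and
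\[
A^{-k\theta_i}|\nabla f_i|^*(2^mA^{-k})\le C\max_{l\le k}A^{-(k-l)\theta_i}c_{i,l}.
\]
The right side is in $\ell^{q_i}$. This follows from Young's inequality if $\theta_i>0$, and is clear if $\theta_i=0$, since then $q_i=\infty$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem~\ref{t:lorentz}]
Suppose first that $\Theta=\sum\theta_i>1$. Take $A=8^m$ and $D_{i,k}=A^{-k(2-\theta_i/\Theta)}$. Then $\ell_k=A^{-2k}$ and $c_{i,k}\le CA^{-k\theta_i(1-1/\Theta)}$, so Lemma~\ref{l:tree} applies.

Now let $\sum\theta_i=1$, and arrange that $q_1=q$. Since \eqref{range} fails, there is $0<\eps<1$ with
\[
\eta:=\frac1d\sum_{i>d}\Bigl(\frac1{q_i}+\eps\Bigr)<1-\frac1q .
\]
Let $0=k_0<k_1<\cdots$ be integers with $k_{j+1}\ge2k_j$, to be chosen below. Set $D_{1,k_j}=2^{-j}$ and interpolate linearly in $k$. For $2\le i\le d$ set $D_{i,k}=2^{-j(m+2)}$ when $k_j\le k<k_{j+1}$. For $i>d$ put
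\[
a_{i,k}=(k+1)^{-\frac1{q_i}-\eps}+\sum_{j\ge0}2^{-j-|k-k_j|},
\]
which is a sequence in $\ell^{q_i}$. Finally, define
\[
w_k=\Bigl(\prod_{i\le d}D_{i,k}\prod_{i>d}a_{i,k}\Bigr)^{1/d},\qquad D_{i,k}=a_{i,k}w_kA^{-k(\theta_1-\theta_i)}\quad(i>d).
\]
The ratios of consecutive terms of $a_{i,k}$ and of $w_k$ lie between positive constants that depend only on $m$. Fix $A\ge8^m$ so large that $D_{i,k+1}\le D_{i,k}/2$ for $i>d$.

Since $\sum_{i>d}(\theta_1-\theta_i)=m\theta_1-1$, we have $\ell_k=w_kA^{-k\theta_1}$. Consequently
\[
c_{i,k}\le Ca_{i,k-1}\quad(i>d),\qquad c_{i,k}=\frac{D_{i,k-1}-D_{i,k}}{w_k}\quad(i\le d).
\]
For $2\le i\le d$ the only nonzero terms occur at $k=k_j$. There
\[
w_k^d\ge2^{-j(m+1)}D_{i,k}^{d-1}=2^jD_{i,k}^d ,
\]
so $c_{i,k_j}\le C2^{-j/d}$, which is summable.

For $i=1$ and $k_j<k\le k_{j+1}$ we have $D_{1,k-1}-D_{1,k}\le1/k_{j+1}$ and $1/w_k\le C(j)k_{j+1}^\eta$, where $C(j)$ does not depend on the choice of $k_1,k_2,\dots$. The $\ell^q$ norm of $c_{1,k}$ over this block is therefore at most $C(j)k_{j+1}^{1/q-1+\eta}$. The exponent is negative, so we can choose $k_{j+1}$ large enough to make this at most $2^{-j}$. Lemma~\ref{l:tree} completes the proof.
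\end{proof}

\section{Further results on moduli of continuity}\label{s:further}

We now evaluate the criterion in the Lorentz--Zygmund scale. Theorem~\ref{t:JM} follows by localization from the case $q=m$, $\sigma=0$.

\begin{theorem}\label{t:LZ}
Let $1<q\le m$ and $0\le\sigma<q-1$. The coarea property holds for all $f\in W^{1,1}(\Omega;\R^m)$, $\Omega$ bounded, that have modulus $\omega$ and satisfy
\begin{equation}\label{LZ}
\int_0^1\bigl(s^{1/m}|\nabla f|^*(s)\bigr)^q\log^\sigma(e/s)\,\frac{ds}s<\infty,
\end{equation}
provided that
\begin{equation}\label{LZw}
\int_0^{1/2}\Bigl|\frac{\log\omega(r)}{\log r}\Bigr|^q\,|\log r|^\sigma\,\frac{dr}r=\infty .
\end{equation}
If \eqref{LZw} fails, then some such mapping on $Q$ violates \eqref{coarea}.
\end{theorem}

\begin{proof}
To a nonincreasing $g$ associate $a(t)=e^{-t}g(e^{-mt})$, $t\ge0$, so that $\Lambda_g(e^{-t})=\int_0^ta$. Condition \eqref{LZ}, with $g$ in place of $|\nabla f|^*$, says that $\int_0^\infty a^q(1+t)^\sigma\,dt<\infty$. It implies $g\in L^{m,q}\subset L^m$. Put $\psi(t)=\max\{1,\log(1/\omega(e^{-t}))\}$. This function is nondecreasing, and \eqref{LZw} says that
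\[
\int_1^\infty(\psi(t)/t)^q\,t^\sigma\,dt=\infty .
\]

Let $f$ satisfy \eqref{LZ} and take $g=|\nabla f|^*$. Since $\sigma<q-1$, Hardy's inequality gives
\[
\int_1^\infty\bigl(\Lambda_g(e^{-t})/t\bigr)^q\,t^\sigma\,dt<\infty .
\]
Under \eqref{LZw} it follows that $\liminf_{t\to\infty}\Lambda_g(e^{-t})/\psi(t)=0$, and Theorem~\ref{t:main} applies.

If \eqref{LZw} fails, define $g$ by $a(t)=\psi(2t)/(1+t)$. It is nonincreasing because $e^t/(1+t)$ increases, and it satisfies \eqref{LZ}. For $t\ge1$ we have $\Lambda_g(e^{-t})\ge\int_{t/2}^ta\ge\psi(t)/4$. Proposition~\ref{p:ex1} provides the counterexample.
\end{proof}

\begin{rem}
For $q=m$, condition \eqref{LZ} is equivalent to $\int_\Omega|\nabla f|^m\log^\sigma(e+|\nabla f|)\,dx<\infty$; see \cite[Chapter 4, Section 6]{BS}. In this class the modulus $\exp(-c\log^\alpha(1/r))$ is sufficient exactly when
\[
\alpha\ge\frac{m-1-\sigma}m .
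\]
For $m=n$ the sufficient exponent in \cite{KMZ} is $(n-1-\sigma)/(n-1)$, and the examples there cover $\alpha<(n-1-\sigma)/n$. Those examples are therefore optimal.

At the endpoint $\sigma=m-1$, H\"older's inequality gives $\int_0^ta=o((\log t)^{1-1/m})$. By Theorem~\ref{t:main} the modulus $\exp(-c(\log\log(1/r))^{1-1/m})$ is sufficient. This matches the endpoint example in \cite[Section 4]{KMZ}.
\end{rem}

\begin{rem}
The restriction $q\le m$ cannot be removed. The function $g(s)=(s\log(e/s))^{-1/m}$ lies in $L^{m,q}$ for every $q>m$, but not in $L^m$. By Proposition~\ref{p:ex2}, in these spaces only a modulus that forces Lipschitz continuity guarantees the coarea formula.
\end{rem}

\end{document}
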